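# Every word is multiplicity-bounding above a bounded nonsolvable length

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a word $w$ in $d$ variables and a finite group $G$, let $\pi_w(G)$ be the size of the largest fiber of $w:G^d\to G$, divided by $|G|^d$. Throughout, "simple" means finite nonabelian simple. Bors [B] calls $w$ *multiplicity-bounding* (MB) if the condition $\pi_w(G)\ge\rho>0$ bounds the multiplicity of each simple group $S$ as a composition factor of $G$, in terms of $w,\rho,S$.

Let $R_0(G)$ be the solvable radical of $G$. For $k\ge1$, call the socle of $G/R_{k-1}(G)$ the *$k$-th layer* of $G$. Let $R_k(G)$ be the preimage in $G$ of the solvable radical of the quotient by this socle. The *nonsolvable length* $\lambda(G)$ is the least $k$ with $R_k(G)=G$. Thus $R_k(G)$ is characteristic and has nonsolvable length at most $k$.

### Previous results

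- Bors [B, Theorem 1.1.2] proved that the following words are MB: odd powers, $x^e$ for $e=2,4,6,10,14,22$, the lower central words $\gamma_n$, and nontrivial words of length at most 8 other than $x^{\pm8}$. His list also included $x^{20}$, which was corrected in [BS].
- Delizia, Jezernik, Moravec and Nicotera [DJMN] added the 2-Engel and metabelian words.
- Bors and Shalev [BS] proved that $x^{2m}$ is MB if all prime divisors of $m$ are $1 \bmod 225$, and that $x^{4r}$ is not MB for $r\ge2$.
- Larsen and Shalev [LS] showed that, for every $w\ne1$, the condition $\pi_w(G)\ge\rho$ bounds the *orders* of the nonabelian composition factors.
- Larsen conjectured that this condition also bounds $\lambda(G)$; see [BS, §1]. Bors and Shalev proved this for a class of words containing all those of length at most 8. Fumagalli, Leinen and Puglisi [FLP] settled the case $\rho=1$: a law of length $\ell$ forces $\lambda(G)<\ell$. To my knowledge, the probabilistic conjecture has remained open.

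### New results

Our main theorem applies to all nontrivial words. It shows that multiplicities can be unbounded only in the lowest layers, whose number does not depend on $\rho$.

**Theorem A.** For each $\ell\ge2$ there are an integer $D=O(\ell\log^2\ell)$ and a number $\varepsilon>0$ such that, for every nontrivial word $w$ of length at most $\ell$ and every finite group $G$,
$$\pi_w(G)\le |G:R_D(G)|^{-\varepsilon}.$$

**Corollary (Larsen's conjecture).** If $w\neq1$ and $\pi_w(G)\ge\rho$, then $\lambda(G)\le\log_2\log_2(2/\rho)+O_w(1)$.

Both bounds have the right order of growth in $\rho$. Indeed, the $k$-fold iterated wreath product of $A_5$ has $\lambda=k$ and $\pi_w\ge1/|G|\ge60^{-5^k}$. In the special case $\rho=1$, the bound of [FLP] is smaller than our $D$.

We also determine all MB power words and enlarge the other two families in Bors's theorem.

**Theorem B.**

1. For $e\ge1$, the word $x^e$ fails to be MB if and only if $e=4r$ or $e=6r$ for some integer $r\ge2$.
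2. Let $\mathcal W$ be the smallest class of words that contains the MB power words, contains every word with odd exponent sum in some variable, and is closed under commutators of words in disjoint variables. Every $w\in\mathcal W$ is MB. In fact, $\pi_w(G)\le|G:R_0(G)|^{-\varepsilon}$ for some $\varepsilon=\varepsilon(w)>0$.

In particular, all words of odd length and all multilinear commutator words are MB. Finally, we answer [B, Question 7.2]: no effective list of all MB words exists.

**Theorem C.** There is no algorithm that decides whether a given word is MB.

### Results used

We use standard consequences of the classification: a simple group $S$ is 2-generated, $4$ divides $|S|$, and $\operatorname{Out}(S)$ is solvable. We also use the following results.

**(F1)** [LS, Theorem 4.5 of the arXiv version] For each word $w\ne1$ there are $N_0,\varepsilon_0>0$ with the following property. If $S$ is simple, $|S|\ge N_0$ and $\alpha_1,\dots,\alpha_d\in\operatorname{Aut}(S)$, then each fiber of $w$ on $S\alpha_1\times\dots\times S\alpha_d$ has proportion at most $|S|^{-\varepsilon_0}$.

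**(F2)** [M] Let $F$ be a function of independent random variables, and suppose that changing the $v$-th variable changes $F$ by at most $c_v$. Then $\mathbb E e^{t(F-\mathbb EF)}\le\exp(t^2\sum c_v^2/8)$ for all real $t$. Consequently, each one-sided deviation of size $a$ has probability at most $\exp(-2a^2/\sum c_v^2)$.

**(F3)** [B, Theorems 5.1 and 1.1.2] The word $x^e$ is MB if and only if the $e$-th power map is nonconstant on every coset of $S$ in $\operatorname{Aut}(S)$, for every simple $S$. It suffices to test $S=\mathrm{PSL}_2(q)$ and $S=\mathrm{Sz}(q)$. The words $x^4$ and $x^6$ are MB.

**(F4)** [FGS, Lemma 12.1] Every simple group $S$ has a conjugacy class of involutions that is invariant under $\operatorname{Aut}(S)$.

**(F5)** [S], in the form [BW, Theorem 2.1]. There is a finitely presented group for which no algorithm decides whether a word in the generators has nontrivial image in some finite quotient.

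Actions are on the right, and $[a,b]=a^{-1}b^{-1}ab$. We write $\operatorname{fpr}(x,\Omega)$ for the proportion of points of $\Omega$ fixed by $x$, and $\kappa(G)$ for the number of nonabelian composition factors of $G$, counted with multiplicity.

## 2. An order on chief factors

Fix a chief series $G=G_0>G_1>\dots>1$ refining the series of radicals and layers. Let $\mathcal Y$ be its set of nonabelian factors. For $Y\in\mathcal Y$ write
$$Y=\prod_{i\in I_Y}S_i,\qquad n_Y=|I_Y|,\qquad C_Y=C_G(Y),$$
where the $S_i$ are simple. The group $G$ acts transitively on $I_Y$. For $K\trianglelefteq G$, the nonabelian chief factors of $G/K$ correspond to those $Y\in\mathcal Y$ with $K\le C_Y$.

The image of $Y$ is the unique minimal normal subgroup of $G/C_Y$, and it is perfect. Hence:

$(*)$ If normal subgroups $K_1,K_2$ both fail to centralize $Y$, then so do $[K_1,K_2]$ and $K_1\cap K_2$.

There is therefore a least normal subgroup $N_Y$ not contained in $C_Y$. It is perfect, and $N_Y/(N_Y\cap C_Y)$ is $G$-isomorphic to $Y$.

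Write $Y\preceq X$ if $C_Y\le C_X$, or equivalently $N_Y\le N_X$. If $Y=G_{j-1}/G_j$ lies below $X$ in the series, then $G_{j-1}$ centralizes $X$ but not $Y$. Thus $\preceq$ is a partial order, and $Y\prec X$ implies that $Y$ lies below $X$.

A $G$-set *sees* $Y$ if its kernel centralizes $Y$.

**Lemma 1.**

(a) $I_Y$ sees every $X\succ Y$, and $\sum_{X\succ Y}n_X\le n_Y/2$.

(b) Suppose that $Y\prec X$ and that $L\trianglelefteq G$ does not centralize $X$. Then $L$ does not centralize $Y$, and its orbits on $I_Y$ are at least twice as large as its orbits on $I_X$.

(c) If $X$ is in layer $k+1$, where $k\ge1$, then $X\succ Y$ for some $Y$ in layer $k$.

(d) If $Y$ is $\preceq$-minimal among the factors centralized by $K\trianglelefteq G$, then $N_Y\cap C_Y$ has solvable image in $G/K$.

*Proof.* A permutation group $P$ of degree $m$ satisfies $\kappa(P)\le m/2$, because $4^{\kappa(P)}$ divides $m!$.

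(a) Let $Y=G_{j-1}/G_j$. The kernel on $I_Y$ is solvable modulo $C_YG_{j-1}$, since the groups $\operatorname{Out}(S_i)$ are solvable. Also $C_YG_{j-1}\le C_X$. So the image of this kernel in $G/C_X$ is solvable and normal, hence trivial. The inequality follows from the bound on $\kappa$.

(b) The first assertion follows from $C_Y\le C_X$. Since $L$ is normal, its orbits on $I_X$ have equal size, as do its orbits on $I_Y$. Since $N_X\le L$, an $L$-orbit $O\subseteq I_X$ gives a chief factor $X'$ of $L$ with $|O|$ simple factors. By (a), the kernel of $L$ on $I_Y$ centralizes $X'$. By $(*)$ applied in $L$, so does the kernel on some single orbit $O'\subseteq I_Y$. Hence $|O|\le|O'|/2$.

(c) The intersection of the $C_Y$ over layer $k$ is $R_{k-1}(G)$, which centralizes $X$. Apply $(*)$ to $X$.

(d) Otherwise some $Y'\in\mathcal Y$ is centralized by $K$ but not by $N_Y\cap C_Y$. Then $N_{Y'}\le N_Y\cap C_Y<N_Y$, contradicting minimality. ∎

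## 3. Fixed points in primitive groups

**Lemma 2.** There is an absolute constant $\gamma>0$ for which $\varphi(m)=\exp(-\gamma m^{1/3})$ has the following property.

Let $P$ be primitive on a finite set $\Delta$. Let $R<N$ be normal subgroups of $P$, with $R$ solvable and $N/R=\prod_{i\in T}S_i$ a product of simple groups. Then there are sets $E_i\subseteq\operatorname{Aut}(S_i)$, each containing at most half of every coset of $S_i$, such that
$$\operatorname{fpr}(y,\Delta)\le\varphi(m(y))\qquad(y\in P).$$
Here $m(y)$ is the number of *active* indices, where $i\in T$ is active unless $y$ normalizes $S_i$ and induces an element of $E_i$ on it.

*Proof.* Take $E_i=\{1\}$, except in the one subcase indicated below. Write $m=m(y)$. We may assume $m\ge1$.

**Case 1: $R\ne1$.** Then $R$ contains a regular elementary abelian normal subgroup $V=C_P(V)$ of $P$. Put $r(x)=\log_2|[V,x]|$ for $x\in P$. We have
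$$\operatorname{fpr}(y,\Delta)\le |C_V(y)|/|V|=2^{-r(y)},\qquad r([x,a])\le2r(x).$$
Since $y\notin V$, we have $r(y)\ge1$. It suffices to prove that $r(y)\ge\sqrt m/(16\log_2m)$ when $m\ge4$.

Coordinates refer to $N/R$. For uniform $a\in N$, each active coordinate of $[y,a]$ is nontrivial with probability at least $1/2$. Choose $z=[y,a]$ with at least $m/2$ nontrivial coordinates. Take $k\ge1$ with $m/4<2^k\le m/2$, and label $2^k$ of these coordinates by the elements of $\{0,1\}^k$.

For $1\le j\le k$ and $\epsilon\in\{0,1\}$, put $x_{j,\epsilon}=[z,b_{j,\epsilon}]$, where $b_{j,\epsilon}\in N$ is supported on the labels with $j$-th digit $\epsilon$. For each label $e$, choose the $e$-coordinates of $b_{1,e_1},\dots,b_{k,e_k}$ successively so that
$$[x_{1,e_1},\dots,x_{k,e_k}]$$
has nontrivial $e$-coordinate. This is possible because the elements $[z_e,b]$, $b\in S_e$, generate the centerless group $S_e$. All other coordinates of this commutator are trivial.

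It follows that the group $U$ generated by the $2k$ elements $x_{j,\epsilon}$ has image of order at least $2^{2^k}$ in $N/R$. Since $C_P(V)\le R$, its image in $\mathrm{GL}(V)$ is at least as large.

On the other hand, $r(x_{j,\epsilon})\le4r(y)$. Thus $[V,U]$ and $V/C_V(U)$ both have order at most $2^{8kr(y)}$. The map $x\mapsto x-1$ injects the image of $U$ in $\mathrm{GL}(V)$ into $\operatorname{Hom}(V/C_V(U),[V,U])$. Therefore $2^k\le(8kr(y))^2$, which gives the required bound.

For the remaining cases, assume $R=1$. Let $H$ be a point stabilizer, let $K=H\cap N$, and let $K_i$ be the projection of $K$ to $S_i$. No $S_i$ lies in $K$, since the product of all such $S_i$ is normal in $P=HN$. The group $\prod K_i$ is normalized by the maximal subgroup $H$, so it equals $K$ or $N$.

**Case 2: $K=\prod K_i$.** Here $P$ is transitive on $T$, because the factors in any $P$-orbit generate a normal, hence transitive, subgroup. So the $K_i$ are all trivial or all nontrivial.

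If they are trivial, put $\Lambda_i=S_i$. Then $\operatorname{fpr}(y,\Delta)\le|C_N(y)|/|N|$.

If they are nontrivial, let $\Lambda_i$ be the set of $S_i$-conjugates of $K_i$. In this subcase, let $E_i$ consist of the automorphisms that preserve $\Lambda_i$ and fix more than half its points. A coset of $S_i$ preserving $\Lambda_i$ has one fixed point on average, and $|\Lambda_i|\ge5$. Hence $E_i$ contains at most $2/5$ of each coset. Sending a point to its stabilizer in $N$ gives a $P$-equivariant map $\Delta\to\prod\Lambda_i$ with fibers of equal size.

In both subcases, $\operatorname{fpr}(y,\Delta)\le\operatorname{fpr}(y,\prod\Lambda_i)$, where $y$ acts by conjugation. The latter is a product over the cycles of $y$ on $T$. A cycle of length $c\ge2$ contributes at most $5^{1-c}\le2^{-c}$. An active fixed index contributes at most $1/2$. So $\operatorname{fpr}(y,\Delta)\le2^{-m}$.

**Case 3: $K_i=S_i$ for all $i$.** By Scott's lemma on subdirect products, $K$ is a product of full diagonal subgroups over a partition of $T$. All blocks have size at least 2. Use these diagonals to identify the factors within each block.

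We may assume that $y$ fixes a point. After conjugating by $N$, which does not change $m$, we may assume $y\in H$. Then $(a^y)_{iy}=a_i^{\alpha_B}$ for $a\in N$, where the isomorphism $\alpha_B$ depends only on the block $B$ containing $i$. If $y$ fixes $Ha$, then $a^y\in Ka$, so
$$(a_i^{-1}a_j)^{\alpha_B}=a_{iy}^{-1}a_{jy}\qquad(i,j\in B).\tag{1}$$

Suppose that $i$ is active, $j\ne i$, and $a\in N$ is uniform. Then (1) has probability at most $3/4$:

- If $\{iy,jy\}\ne\{i,j\}$, some coordinate of $a$ occurs exactly once in (1).
- If $y$ fixes $i$ and $j$, then $\alpha_B\ne1$, so $\alpha_B$ fixes at most half of $S_i$.
- If $y$ swaps $i$ and $j$, we use the classical fact that an automorphism inverts at most $3/4$ of a nonabelian group.

Choose a fixed-point-free permutation $i\mapsto j(i)$ of $T$ preserving each block. Consider (1) for the $m$ pairs $(i,j(i))$ with $i$ active. Each equation involves at most four coordinates, and each coordinate occurs in at most four equations. So at least $m/13$ of the equations involve pairwise disjoint sets of coordinates. Thus $\operatorname{fpr}(y,\Delta)\le(3/4)^{m/13}$. ∎

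## 4. Words on a chief factor

Fix $\ell\ge2$. In this section and the next, words are nontrivial, reduced, of length at most $\ell$, and written in $x_1,\dots,x_\ell$. Let $g=(g_1,\dots,g_\ell)$ be uniform in $G^\ell$. Let $\mathcal F_j$ be the $\sigma$-algebra generated by $g$ modulo $G_j$.

The coordinate description below, and the selection of independent equations, come from [B, §2]. The use of self-avoiding trajectories follows [A] and [FLP].

Let $Y=G_{j-1}/G_j\in\mathcal Y$, and condition on $\mathcal F_{j-1}$. This determines the permutations of $I_Y$ induced by the $g_k$. The isomorphisms
$$\xi_{k,i}:S_i\to S_{ig_k}$$
induced by the $g_k$ are then independent, and each is uniform in a coset of the inner automorphisms. We call these $\ell n_Y$ variables the *$Y$-coordinates*. Together with the conditioning, they determine $g$ modulo $G_j$.

Let $u$ be a word of length $b$, and let $i\in I_Y$. Write $u[i]:S_i\to S_{iu(g)}$ for the isomorphism induced by $u(g)$. Let $i=i_0,i_1,\dots,i_b$ be the images of $i$ under the prefixes of $u$. Then $u[i]$ is a product of $b$ terms. Its $t$-th term is $\xi_{k,i_{t-1}}$ if the $t$-th letter is $x_k$, and $\xi_{k,i_t}^{-1}$ if that letter is $x_k^{-1}$.

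Thus $u[i]$ is a reduced word of length $b$ in the $Y$-coordinates. Each coordinate occurs in $u[i]$ for at most $\ell$ indices $i$.

Call $i$ *$u$-good* if $i_0,\dots,i_{b-1}$ are distinct. In that case no coordinate is repeated in $u[i]$. Indeed, a repetition at positions $t<t'$ with equal signs gives $i_{t-1}=i_{t'-1}$. With opposite signs it gives $i_t=i_{t'-1}$, so $t'=t+1$, contradicting reducedness. Hence, for good $i$, the map $u[i]$ is conditionally uniform in a coset of the inner automorphisms.

Let $\beta_u(Y)$ be the proportion of indices that are not $u$-good, and put $f_u(\Omega)=\operatorname{fpr}(u(g),\Omega)$. Then
$$\beta_u(Y)\le\sum_v f_v(I_Y),\tag{2}$$
where the sum has at most $\ell^2/2$ terms, and each $v$ is a nontrivial subword shorter than $u$.

**Lemma 3.** For each $Y=G_{j-1}/G_j\in\mathcal Y$, let $J_Y\subseteq I_Y$ be $\mathcal F_{j-1}$-measurable, and let $0<p_Y\le1$. Suppose that for $i\in J_Y$, each value of $w[i]$ has probability at most $p_Y$, conditional on $\mathcal F_{j-1}$. Then for every $h\in G$,
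$$\mathbb E\Big[\mathbf 1_{w(g)=h}\prod_Yp_Y^{-|J_Y|/\ell^2}\Big]\le1.$$

*Proof.* Each $w[i]$ shares coordinates with at most $\ell(\ell-1)$ others. So we can select at least $|J_Y|/\ell^2$ indices in $J_Y$ for which the $w[i]$ are conditionally independent. Therefore
$$\mathbb P(w(g)\in hG_j\mid\mathcal F_{j-1})\le p_Y^{|J_Y|/\ell^2}\,\mathbf 1_{w(g)\in hG_{j-1}}.$$
At abelian factors the same inequality holds with coefficient 1. Take conditional expectations successively along the series. ∎

**Lemma 4.** Suppose that $\pi_w(G)\le\exp(-c\,\kappa(G/R_k(G)))$, where $c>0$. Then $\pi_w(G)\le|G:R_k(G)|^{-\varepsilon}$ for some $\varepsilon=\varepsilon(c,\ell)>0$.

*Proof.* Choose $N_0,\varepsilon_0$ in (F1) to work for all words of length at most $\ell$. Call $Y$ large if its simple factors have order at least $N_0$. By (F1) and Lemma 3,
$$\pi_w(G)\le\prod_{Y\text{ large}}|Y|^{-\varepsilon_0/\ell^2}.$$
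Put $\bar G=G/R_k(G)$, and let $b$ be the product of the orders of its nonabelian composition factors. Then
$$b\le N_0^{\kappa(\bar G)}\prod_{Y\text{ large}}|Y|\le\pi_w(G)^{-C}$$
for some $C=C(c,\ell)$. It remains to show that $|\bar G|\le b^3$.

The group $\bar G$ has trivial solvable radical. Let its socle $N$ have $n$ simple factors, and let $P$ be the permutation group induced on them. The kernel of this action has order at most $|N|^2$, since $|\operatorname{Aut}(S)|\le|S|^2$ for simple $S$.

The product of the orders of the abelian composition factors of a finite group is at most the order of some solvable subgroup. To see this, induct: factor out a minimal normal subgroup if it is abelian, and otherwise pass to the normalizer of one of its nontrivial Sylow subgroups, using the Frattini argument. Solvable subgroups of $\operatorname{Sym}(n)$ have order at most $3^n\le|N|$, by [D]. Thus $|P|\le|N|\cdot(b/|N|)=b$, and $|\bar G|\le b^3$. ∎

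## 5. Proof of Theorem A

We bound the fixed point ratio of a word value on a "deep" $G$-set by a small constant plus a sum of martingale differences. A concentration estimate then supplies many good indices, to which Lemma 3 applies.

Fix $X\in\mathcal Y$ for now. The *depth* of $Y\preceq X$ is the largest $r$ for which there is a chain $X=Y_0\succ\dots\succ Y_r=Y$. A transitive $G$-set has *depth at least $r$* if it sees a factor $Y\preceq X$ of depth at least $r$.

An *$X$-error of size at most $A$* is a random variable $Z=\sum_{Y\prec X}Z_Y$ for which there are constants $A_Y\ge0$, with $\sum A_Y\le A$, such that for each $Y=G_{j-1}/G_j$:

- $Z_Y$ is $\mathcal F_j$-measurable and $\mathbb E[Z_Y\mid\mathcal F_{j-1}]=0$;
- given $\mathcal F_{j-1}$, changing one $Y$-coordinate changes $Z_Y$ by at most $A_Y/n_Y$.

Errors can be added and multiplied by positive constants, with the same operations on their size bounds. With $\gamma,\varphi$ from Lemma 2, put
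$$\eta=1-e^{-\gamma},\qquad\delta_s=\varphi(2^s/8)+\exp\big(-2^s/(32\ell^2)\big).$$

**Lemma 5.** Let $r\ge0$ and $s\ge1$ be integers, let $u$ be a word, and let $\Omega$ be transitive of depth at least $r+s$. There are a factor $Y\prec X$ of depth at least $r+s$, a transitive $G$-set $\Omega'$ of depth at least $r$, and an $X$-error $Z$ of size at most $8\ell$ such that, for all $g$,
$$f_u(\Omega)\le(1-\eta/2)f_u(\Omega')+4\beta_u(Y)+\delta_s+Z.$$

*Proof.* Choose $Y=G_{j-1}/G_j$ of depth at least $r+s$ that is minimal among the factors seen by $\Omega$. Put $N=N_Y$. A point stabilizer of $\Omega$ does not contain $N$. Enlarge it to a subgroup $H$ that is maximal subject to not containing $N$. Then $f_u(\Omega)\le f_u(H\backslash G)$, and $HN$ acts primitively on $\Delta=H\backslash HN$.

The kernel on $\Delta$ contains the kernel on $\Omega$. So the image of $N\cap C_Y$ on $\Delta$ is solvable, by Lemma 1(d). The image of $N$ is nontrivial and perfect. The quotient of these images is therefore $\prod_{i\in T}S_i$ for a nonempty $HN$-invariant set $T\subseteq I_Y$. Take sets $E_i$ as in Lemma 2.

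For $z\in G$, let $a_z$ be the proportion of indices in $T$ that are active for $zu(g)z^{-1}$. The definition of "active" makes sense for any element of $G$, through its action on $Y$. Write $\operatorname{av}_z$ for the average over $z\in G$.

We have $f_u(H\backslash G)=\operatorname{av}_z\mathbf 1_{zu(g)z^{-1}\in H}$. Average first over each coset $HNz$, and use Lemma 2 and the $HN$-invariance of $T$. This gives
$$f_u(\Omega)\le\operatorname{av}_z\ \mathbf 1_{Tzu(g)=Tz}\ \varphi(|T|a_z).\tag{3}$$

Condition on $\mathcal F_{j-1}$ for the rest of the proof. The indicator in (3) is then determined. Whether $i\in T$ is active depends only on $u[iz]$, and it is active with probability at least $1/2$ if $iz$ is $u$-good. Let $\beta_z$ be the proportion of $Tz$ that is not $u$-good. Then
$$\mathbb Ea_z\ge(1-\beta_z)/2,\qquad\operatorname{av}_z\beta_z=\beta_u(Y).\tag{4}$$

Each index in $I_Y$ lies in $Tz$ for a proportion $|T|/n_Y$ of the elements $z$. Changing one coordinate changes at most $\ell$ of the maps $u[i]$. The resulting values $a'_z$ therefore satisfy
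$$\operatorname{av}_z|a_z-a_z'|\le\ell/n_Y.\tag{5}$$

**Case 1: $|T|<2^s$.** Let $\Omega'=\{Tz:z\in G\}$. Its kernel has orbits of size less than $2^s$ on $I_Y$. By repeated use of Lemma 1(b), it centralizes the factor $s$ steps above $Y$ in a longest chain from $X$ to $Y$. So $\Omega'$ has depth at least $r$.

For integers $0\le m\le|T|$ we have $\varphi(m)\le1-\eta m/|T|$. Hence
$$f_u(\Omega)\le F:=\operatorname{av}_z\mathbf 1_{Tzu(g)=Tz}(1-\eta a_z).$$
By (4), $\mathbb EF\le(1-\eta/2)f_u(\Omega')+\beta_u(Y)$. By (5), $Z=F-\mathbb EF$ is an $X$-error of size at most $\ell$.

**Case 2: $|T|\ge2^s$.** Let $\psi$ equal $1$ on $[0,1/8]$, equal $0$ on $[1/4,1]$, and be linear in between. By (3),
$$f_u(\Omega)\le\varphi(2^s/8)+F,\qquad F:=\operatorname{av}_z\psi(a_z).$$

For fixed $z$ and a coordinate $v$, let $c_v$ be the proportion of $i\in Tz$ for which $v$ occurs in $u[i]$. Changing $v$ changes $a_z$ by at most $c_v$. Also $c_v\le\ell/|T|$ and $\sum c_v\le\ell$. If $\beta_z\le1/4$, then $\mathbb Ea_z\ge3/8$, so (F2) gives
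$$\mathbb P(a_z\le1/4)\le\exp\big(-|T|/(32\ell^2)\big).$$
The proportion of $z$ with $\beta_z>1/4$ is at most $4\beta_u(Y)$. Thus
$$\varphi(2^s/8)+\mathbb EF\le\delta_s+4\beta_u(Y).$$
By (5), $Z=F-\mathbb EF$ is an $X$-error of size at most $8\ell$. Take $\Omega'=\Omega$. ∎

Put $M=16\ell^2/\eta$ and $\tau=1-3\eta/8$.

**Lemma 6.** If $u$ has length $b$ and $\Omega$ is transitive of depth at least $ks$, then
$$f_u(\Omega)\le M^b(\tau^k+\delta_s)+Z$$
for an $X$-error $Z$ of size at most $8\ell M^b$.

*Proof.* Induct on $k$, for all words at once. For $k=0$, take $Z=0$. For $k\ge1$, apply Lemma 5 with $r=(k-1)s$, and then apply (2). Both $\Omega'$ and $I_Y$ have depth at least $r$, the latter by Lemma 1(a). So the induction hypothesis applies to every fixed point ratio that appears. Since
$$(1-\eta/2)M^b+2\ell^2M^{b-1}=\tau M^b,$$
we obtain a constant term at most $\tau M^b(\tau^{k-1}+\delta_s)+\delta_s$ and an error of size at most $8\ell(\tau M^b+1)$. Finally, $\tau M^b+1\le M^b$. ∎

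*Proof of Theorem A.* Choose $k=O(\ell\log\ell)$ and $s=O(\log\ell)$ with
$$\tau^k+\delta_s\le(2\ell^2M^\ell)^{-1}.$$
Here it suffices to take $2^s$ of order $(\ell\log\ell)^3$. Put $D_0=ks+1$ and $A=4\ell^3M^\ell$.

Let $\mathcal X$ be the set of factors in layers above $D_0$, and put
$$n=\sum_{X\in\mathcal X}n_X=\kappa(G/R_{D_0}(G)).$$
We may assume $n>0$. For each $X\in\mathcal X$, Lemma 1(c) gives a factor $Y(X)\prec X$ of depth at least $D_0$. Then $I_{Y(X)}$ has depth at least $ks$. By (2) and Lemma 6,
$$\beta_w(Y(X))\le\tfrac14+Z^X,$$
where $Z^X$ is an $X$-error of size at most $A$. Denote its constants by $A^X_Y$.

Let $\Gamma$ be the total number of $w$-good indices in all the sets $I_Y$, and put $Z=\sum_Xn_XZ^X$. By Lemma 1(a),
$$\Gamma\ge\sum_Xn_X\big(1-\beta_w(Y(X))\big)\ge\tfrac34n-Z.\tag{6}$$

Changing one $Y$-coordinate changes the $Y$-summand of $Z$ by at most
$$c_Y=\frac1{n_Y}\sum_{X\in\mathcal X,\ X\succ Y}n_XA^X_Y.$$
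Lemma 1(a) gives $c_Y\le A$. Also $\sum_Yn_Yc_Y\le An$. Hence $\sum_Y\ell n_Yc_Y^2\le\ell A^2n$.

Apply (F2) conditionally at each factor of the chief series. This gives $\mathbb Ee^{tZ}\le\exp(t^2\ell A^2n/8)$, and therefore
$$\mathbb P(Z\ge n/4)\le e^{-cn},\qquad c=(8\ell A^2)^{-1}.$$

Next apply Lemma 3 to the good indices, with $p_Y=1/60$. For every $h\in G$,
$$\mathbb P\big(w(g)=h,\ \Gamma\ge n/2\big)\le60^{-n/(2\ell^2)}\le e^{-cn}.$$
Together with (6), these estimates give $\pi_w(G)\le2e^{-cn}$.

Choose $D_1=O(\ell\log\ell)$ with $2^{D_1}c\ge2\ln2$, and put $D=D_0+D_1=O(\ell\log^2\ell)$. If $G=R_D(G)$, there is nothing to prove. Otherwise, Lemma 1(a,c) gives $n\ge2^{D_1}$, so $\pi_w(G)\le e^{-cn/2}$. Since $n\ge\kappa(G/R_D(G))$, Lemma 4 completes the proof. ∎

*Proof of the Corollary.* Suppose that $\lambda(G)=D+t$ with $t\ge1$. By Lemma 1(a,c), layer $D+1$ has at least $2^{t-1}$ simple factors. Thus $60^{2^{t-1}}\le|G:R_D(G)|\le\rho^{-1/\varepsilon}$. ∎

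## 6. Proof of Theorem B

The *exponent* of a coset $S\alpha\subseteq\operatorname{Aut}(S)$ is the least common multiple of the orders of its elements. If the $e$-th power map is constant on $S\alpha$, its value centralizes $S$, so that value is $1$. By (F3), part 1 of Theorem B is therefore equivalent to the following statement.

**Proposition 7.** Some simple group $S$ has a coset in $\operatorname{Aut}(S)$ of exponent dividing $e$ if and only if $e=4r$ or $e=6r$ with $r\ge2$.

*Proof.* We use the norm map familiar from Shintani descent. Let $\sigma$ be an automorphism of $\mathbb F_q$ of order $r$, with fixed field $\mathbb F_{q_0}$. For $B\in\mathrm{GL}_2(q)$, put
$$U=(B\sigma)^r=B\,\sigma(B)\cdots\sigma^{r-1}(B).$$
Then $\sigma(U)=B^{-1}UB$, so $\operatorname{tr}U\in\mathbb F_{q_0}$. Also, $\det U$ is the norm of $\det B$.

*Existence.* Let $r\ge2$. If $q=2^r$ and $\det B=1$, then $U^2=1$ or $U^2+U+1=0$. So $\mathrm{PSL}_2(2^r)\sigma$ has exponent dividing $6r$.

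If $q=3^r$ and $\det B$ is a nonsquare, then $U^2=tU+1$ with $t\in\mathbb F_3$, which gives $U^4=\pm1$. So $(\mathrm{PGL}_2(q)\setminus\mathrm{PSL}_2(q))\sigma$ has exponent dividing $4r$. This recovers the negative result of [BS].

*Necessity.* By (F3), we have $e\ne4,6$, and we may assume that $S$ is $\mathrm{PSL}_2(q)$ or $\mathrm{Sz}(q)$. We must show that $4\mid e$ or $6\mid e$.

Suppose that the coset contains a field automorphism $\sigma$, possibly trivial. Then $c^e=(c\sigma)^e=1$ for all $c\in C_S(\sigma)$. This centralizer contains $\mathrm{PSL}_2(p)$, where $p$ is the characteristic, or $\mathrm{Sz}(2)$, respectively. The first has order divisible by 6, and the second has an element of order 4.

Otherwise, $q$ is odd and the coset is $(\mathrm{PGL}_2(q)\setminus\mathrm{PSL}_2(q))\sigma$. Let $r,q_0$ be as above, and let $\zeta$ generate $\mathbb F_q^*$. The element $\operatorname{diag}(\zeta,1)\sigma$ of the coset has order $r(q_0-1)$. This is divisible by 4 unless $r$ is odd and $q_0\equiv3\pmod4$.

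In that remaining case, take a Singer cycle $B\in\mathrm{GL}_2(q_0)$. Its determinant is a nonsquare in $\mathbb F_{q_0}$, and hence in $\mathbb F_q$. So $B\sigma$ gives an element of the coset of order $\operatorname{lcm}(r,q_0+1)$, which is divisible by 4. ∎

We turn to part 2. Call $w$ *strong* if the following holds for every power $N=S^n$ of a simple group, every $g_1,\dots,g_d\in\operatorname{Aut}(N)$ and every $i$: some value of $w$ on $Ng_1\times\dots\times Ng_d$ does not centralize the factor $S_i$.

This is equivalent to requiring that every $w[i]$ be a nonconstant function of the coordinates, which is Bors's condition "strongly multiplicity-bounding". Indeed, the set of values is invariant under conjugation by $N$. If $w[i]$ is constant, conjugation by $S_i$ shows that it maps $S_i$ to itself and commutes with all inner automorphisms. It is then the identity.

Suppose that $w$ is strong, of length at most $\ell$. Each value of $w[i]$ has probability at most $1-|S|^{-\ell}$. Using (F1) for large $S$, we can replace this bound by a constant $p<1$ depending only on $\ell$. Lemma 3 gives $\pi_w(G)\le p^{\kappa(G)/\ell^2}$, and Lemma 4 gives the inequality in part 2. It remains to prove that all words in $\mathcal W$ are strong. Identify all the factors $S_i$ with $S$.

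**Power words.** Let $x^e$ be MB, and let $c$ be the length of the cycle of $i$ under $g_1$. If $c\nmid e$, every value of $x^e$ moves $i$. Otherwise, as $x$ runs through $Ng_1$, the automorphism of $S_i$ induced by $x^c$ runs through a full coset of $S$. By (F3), the exponent of that coset does not divide $e/c$.

**Odd exponent sums.** Suppose that $x_k$ has odd exponent sum in $w$. Then some coordinate $\xi=\xi_{k,j}$ has odd exponent sum in $w[i]$. By (F4), there is an involution $t\in S$ with $\operatorname{Aut}(S)=S\,C_{\operatorname{Aut}(S)}(t)$. Choose every coordinate, within its coset, to centralize $t$. Replacing $\xi$ by $t\xi$ then multiplies $w[i]$ by $t$. So $w[i]$ is nonconstant.

**Commutators.** Let $u,v$ be strong words in disjoint variables. Suppose that all values of $[u,v]$ on a given product of cosets centralize $S_i$. The permutations of the factors induced by values $a$ of $u$ and $b$ of $v$ do not depend on the choice of these values. Put $j=i(ba)^{-1}$. Then $ab$ and $ba$ agree on $S_j$ for all such $a,b$.

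Choose $a$ and $b$ so that neither centralizes $S_j$. Write $a[k]$ and $b[k]$ for their restrictions to $S_k$. Replacing $a$ by $a^z$, for arbitrary $z\in N$, gives
$$z_j^{-1}\,a[j]\,z_{ja}\,b[ja]=b[j]\,z_{jb}^{-1}\,a[jb]\,z_{jba}.\tag{7}$$
By the symmetry between $a$ and $b$, there are three cases.

- If $ja=jb=j$, then $b[j]$ commutes with all $S$-conjugates of $a[j]\ne1$. These generate a group containing $S$, so $b[j]=1$.
- If $ja\ne j=jb$, varying only $z_j$ shows that $b[j]$ centralizes $S$. Again $b[j]=1$.
- If $ja\ne j$ and $jb\ne j$, then $z_j$ must occur on the right of (7), so $jba=j$. Varying only $z_j$ gives $z_j^{-1}\alpha=\alpha z_j$ for a fixed automorphism $\alpha$. Thus $\alpha$ inverts every element of $S$.

Each case is a contradiction, so $[u,v]$ is strong. This proves Theorem B. ∎

## 7. Proof of Theorem C

Let $\Pi=\langle\mathcal A\mid\mathcal R\rangle$ be the group in (F5), and let $v$ be a word in $\mathcal A$. By (F1), only finitely many simple groups have a coset of exponent dividing 30. Fix an upper bound $k$ for the orders of their outer automorphism groups. This constant does not depend on $v$.

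Introduce new variables $y_0,\dots,y_k,s,t$, and put $u=[[v,s],t]$. Form the following list of words $p$ with exponents $e_p$:

- $y_i$, $\ y_iy_j^{-1}$ for $i\ne j$, and $y_0r$ for $r\in\mathcal R$, each with $e_p=30$;
- $y_0u$, with $e_p=12$.

Each $p$ contains a variable that occurs exactly once. With a further new variable $z_p$ for each entry of the list, define
$$w_v=\prod_p[p^{e_p},z_p].$$
Theorem C follows from (F5) and the next claim.

**Claim.** The word $w_v$ fails to be MB if and only if $v$ has nontrivial image in a finite quotient of $\Pi$.

*Proof of "if".* Let $Q$ be such a quotient. Let $I$ be the union of four copies of the regular $Q$-set, and put $W=C_2\wr\operatorname{Sym}(I)$. Evaluate $\mathcal A$ in $Q\le\operatorname{Sym}(I)$, and put all $y_i=1$.

As $s$ runs through the base group $\mathbb F_2^I$, the element $[v,s]$ runs through all vectors with even weight on each cycle of $v$. All these cycles have length at least 2, and $|I|/2$ is even. We can therefore choose $[v,s]$ to have weight $|I|/2$. Choose $t\in\operatorname{Sym}(I)$ interchanging its support and the complement of its support. Then $y_0u$ is the all-ones vector, while all other words $p$ have value 1.

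The sign map gives an epimorphism $\operatorname{Sym}(5)\wr\operatorname{Sym}(I)\to W$. Let $H_m$ be the fiber product over $W$ of $m$ copies of this group. The group $A_5$ has exponent 30, and the odd elements of $\operatorname{Sym}(5)$ have orders dividing 12. So $w_v$ has value 1 on every tuple in $H_m$ lying over the chosen values in $W$.

Thus $\pi_{w_v}(H_m)\ge|W|^{-d}$, where $d$ is the number of variables. The multiplicity of $A_5$ in $H_m$ is unbounded, so $w_v$ is not MB.

*Proof of "only if".* Suppose that a simple group $S$ has unbounded multiplicity in groups $G$ with $\pi_{w_v}(G)\ge\rho$. Factor out the intersection of the centralizers of the chief factors that are powers of $S$. This preserves the multiplicity of $S$ and does not decrease $\pi_{w_v}$. Every minimal normal subgroup of the quotient acts nontrivially on one of these chief factors, so it is a power of $S$. We may therefore assume that
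$$N=S^n\le G\le\operatorname{Aut}(N),$$
with $n$ arbitrarily large.

Evaluate all variables uniformly in $G$, and write $g$ for the resulting tuple. Put $a_p=p(g)^{e_p}$. Conditional on all variables except $z_p$, each value of $w_v$ has probability at most $1/|a_p^G|$. The $a_p$ do not involve any of the variables $z_{p'}$, so
$$\rho\le\mathbb E\min_p|a_p^G|^{-1}.$$
Hence, with probability at least $\rho/2$, all these conjugacy classes have size at most $2/\rho$.

An element that fails to centralize $m$ factors of $N$ has at least $2^m$ conjugates under $N$, by the cycle count in Case 2 of Lemma 2. So the following event $\mathcal E$ has probability at least $\rho/2$: each $a_p$ centralizes all but at most $\log_2(2/\rho)$ factors.

Condition on $g$ modulo $N$. Each $p(g)$ is then uniform in its $N$-coset. Call a cycle of $p(g)$ on the factors *defective* if, for some $x\in Np(g)$, the element $x^{e_p}$ fails to centralize a factor on that cycle. Call an index defective if it lies on a defective cycle for some $p$.

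If the length of a cycle does not divide $e_p$, then $a_p$ moves all its factors. Any other defective cycle has length at most 30, and $a_p$ acts nontrivially on the product of its factors with probability at least $|S|^{-30}$. For fixed $p$, these events are independent across cycles.

Consequently there is a constant $B$, independent of $n$, such that $\mathcal E$ has conditional probability at most $\rho/4$ whenever more than $B$ indices are defective. Therefore
$$\mathbb P(\text{at most }B\text{ indices are defective})\ge\rho/4.\tag{8}$$

A nondefective cycle of length $c$ gives a coset of $S$ of exponent dividing $e_p/c$. By Proposition 7, no proper divisor of 12 or 30 is possible here, so $c=1$. Thus, at a nondefective index $i$, each $p(g)$ normalizes $S_i$ and induces an element of a coset of exponent dividing $e_p$.

In particular, the uniform element $y_0$ moves at most $B$ indices with probability at least $\rho/4$. As in [BS, §3], we use the fact that it has one fixed point on average on each $G$-orbit. It follows that every orbit has size at most $B+4/\rho$.

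For large $n$ there are therefore more than $B$ orbits. By (8), we can choose $g$ and a $G$-orbit $J$ containing no defective index.

Fix $i\in J$. The group $S$ has a coset of exponent dividing 30, so $|\operatorname{Out}(S)|\le k$. Two of $y_0,\dots,y_k$, say $y_a$ and $y_b$, then induce the same outer automorphism of $S_i$. The condition on $y_ay_b^{-1}$ shows that $S$ itself has exponent dividing 30. The simple $\{2,3,5\}$-groups are $A_5$, $A_6$ and $\mathrm{PSp}_4(3)$, and the last two have elements of order 4. Thus $S=A_5$.

The inner and outer cosets of $A_5$ have exponents 30 and 12, respectively. Under the homomorphism
$$G\to\operatorname{Out}(A_5)\wr\operatorname{Sym}(J),$$
the elements $y_0$ and $y_0r$, for $r\in\mathcal R$, therefore map to 1, whereas $y_0u$ does not. So all relators map to 1, while $u$, and hence $v$, has nontrivial image. This gives the required finite quotient of $\Pi$. ∎
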